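\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}

\title{Pseudoconcave subvarieties of compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32F10, 32J10, 32U25, 32W20, 32L25}
\keywords{algebraicity criterion, pseudoconcavity, positive volume property,
Lelong numbers, twistor spaces}

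\begin{document}

\begin{abstract}
Andreotti's theorem says that the image of a pseudoconcave manifold in a
projective manifold has the same dimension as its Zariski closure. We prove
this for every compact complex manifold whose Monge--Amp\`ere volumes are
bounded away from zero, with no K\"ahler assumption. As an application,
consider a compact manifold of dimension at least three that contains a
neighbourhood of a curve section of a projective manifold. We show that it
has this positive volume property if and only if it is Moishezon. The main
tool is the construction of quasi-plurisubharmonic functions with arbitrarily
large Lelong numbers on a non-algebraic germ.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A germ of submanifold in a compact manifold is in general Zariski dense.
Algebraicity criteria exclude this under a positivity assumption on the germ.
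The prototype is due to Andreotti.

\begin{theorem}\cite{And63}\label{thmAndreotti}
Let $V$ be a pseudoconcave manifold, let $X$ be a projective manifold, and let
$g\colon V\to X$ be a holomorphic map. Then the dimension of the Zariski
closure of $g(V)$ is equal to the generic rank of $g$.
\end{theorem}

The basic example of a pseudoconcave manifold (cf.\ Definition
\ref{defconcave}) is a neighbourhood of a compact submanifold with ample
normal bundle. Criteria of this type underlie the work of Bost \cite{Bos01}
and of Bogomolov and McQuillan \cite{BM16} on foliations. Their proofs count
sections of an ample line bundle. Ou \cite{Ou25} replaced the sections by
quasi-plurisubharmonic functions and obtained a criterion on compact K\"ahler
manifolds, which is the key to his characterisation of uniruledness. This
leads to the following

\begin{question}\label{question}
For which compact complex manifolds $X$, not necessarily bimeromorphic to a
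K\"ahler manifold, does Theorem \ref{thmAndreotti} hold?
\end{question}

Some assumption is needed, see Example \ref{example}. Given a Hermitian metric
$\omega$ on a compact manifold $X$ of dimension $n$, set
$$
v_-(\omega):=\inf\Big\{\int_X(\omega+dd^c\varphi)^n\ \Big|\
\varphi\in C^\infty(X,\R),\ \omega+dd^c\varphi>0\Big\}.
$$
Following Guedj--Lu \cite{GL22} and Boucksom--Guedj--Lu \cite{BGL24}, we say
that $X$ has the \emph{positive volume property} if $v_-(\omega)>0$. This does
not depend on $\omega$ and is a bimeromorphic invariant \cite{GL22}, so it
holds in Fujiki's class $\mathcal C$. It also holds if
$dd^c\omega=dd^c\omega^2=0$, and for Vaisman threefolds \cite{AGL23}. Our main
result is:

\begin{theorem}\label{thmmain}
Let $X$ be a compact complex manifold with the positive volume property. Let
$V$ be a pseudoconcave manifold, for instance a manifold containing a compact
submanifold of positive dimension with ample normal bundle. Then for every
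holomorphic map $g\colon V\to X$, the dimension of the Zariski closure of
$g(V)$ is equal to the generic rank of $g$.
\end{theorem}

We assume no upper bound on the Monge--Amp\`ere volumes. Thus the theorem
applies to the Hopf threefold, where they are unbounded by a result of Xia and
Zhang \cite{XZ26}.

Theorem \ref{thmmain} is only a partial answer to Question \ref{question}: we
do not prove that the positive volume property is necessary in general. We do
obtain an equivalence for manifolds that are algebraic near one sufficiently
positive curve. A \emph{curve section} of an $n$-dimensional projective
manifold $Y\subset\PP^N$ is a transverse intersection of $Y$ with $n-1$
hyperplanes.

\begin{theorem}\label{thmMoishezon}
Let $X$ be a compact complex manifold of dimension $n\geq3$. Suppose that
there is a local biholomorphism $g\colon V\to X$, where $V$ is a neighbourhood
of a curve section in a projective manifold. Then the following are
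equivalent:
\begin{enumerate}
\item[\rm(a)] $X$ has the positive volume property;
\item[\rm(b)] the conclusion of Theorem \ref{thmAndreotti} holds for all
holomorphic maps from pseudoconcave manifolds to $X$;
\item[\rm(c)] $X$ is Moishezon.
\end{enumerate}
\end{theorem}

This decides the positive volume property for two classical families.

\begin{corollary}\label{corollary}
\begin{enumerate}
\item[\rm(a)] Let $\Omega\subset\PP^n$, $n\geq3$, be a domain containing a
line, and let $\Gamma$ be a group of automorphisms of $\Omega$ acting freely,
properly discontinuously and cocompactly. Then $\Omega/\Gamma$ has the
positive volume property if and only if $\Gamma$ is trivial.
\item[\rm(b)] The twistor space of a compact connected oriented conformally
flat four-manifold has the positive volume property if and only if the
four-manifold is conformal to the round sphere.
\end{enumerate}
\end{corollary}

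The first part covers the Schottky manifolds. The second should be compared
with the theorems of Hitchin \cite{Hit81}, Campana \cite{Cam91} and Verbitsky
\cite{Ver14} on twistor spaces that are respectively K\"ahler, in the class
$\mathcal C$, or pluriclosed. Those theorems do not require conformal
flatness.

\subsection{The strategy}

We follow the plan of \cite{Ou25}. On a pseudoconcave manifold a lower bound
for $dd^cu$ gives an upper bound for the Lelong numbers of $u$. So it suffices
to prove the following statement.

\begin{theorem}\label{thmLelong}
Let $(X,\omega)$ be a compact Hermitian manifold with $v_-(\omega)>0$. Let $V$
be a complex manifold and let $g\colon V\to X$ be a holomorphic map of generic
rank $d$. Suppose that the Zariski closure $M$ of $g(V)$ has dimension larger
than $d$. Let $x\in V$ be a point where $g$ has rank $d$ and such that $M$ is
smooth at $g(x)$.

Then there is a constant $A>0$ such that for every $\lambda>0$ there exists an
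$A\,g^*\omega$-plurisubharmonic function $u$ on $V$ with
$\nu(u,x)\geq\lambda$.
\end{theorem}

In the K\"ahler case one can replace $X$ by a resolution of $M$, which is
again K\"ahler. Our hypothesis concerns only the ambient manifold, so we work
on $X$, with a pole that has three different weights:
\begin{itemize}
\item the weight along the image of $g$ is very large;
\item the weight normal to $M$ is fixed and exceeds every possible Lelong
number on $X$, so the pole survives when we divide by the generic singularity
along $M$;
\item the weight in the remaining directions of $M$ is very small, so the mass
of the pole stays below $v_-(\omega)$.
\end{itemize}
Directions of the third kind exist precisely because $\dim M>d$.

The following example shows that Theorem \ref{thmmain} fails for arbitrary
compact manifolds.

\begin{example}\label{example}
Let $Y$ be the blow-up of $\PP^2$ at two points, with exceptional curves
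$E_1,E_2$. Consider the principal $(\C^*)^2$-bundle defined by $\sO_Y(E_1)$
and $\sO_Y(E_2)$, and let $X$ be its quotient by the subgroup
$\{(e^t,e^{it})\mid t\in\C\}$. Then $X\to Y$ is a principal elliptic bundle.
Its Chern classes are non-zero in $H^2(Y,\R)$, so by the Leray spectral
sequence every class in $H^2(X,\R)$ vanishes on the fibres. Hence no divisor
of $X$ dominates $Y$.

The canonical sections of the $\sO_Y(E_i)$ define a section of $X\to Y$ over
$V:=Y\setminus(E_1\cup E_2)$. The surface $V$ contains a line of $\PP^2$, so
it is pseudoconcave. Yet its image is Zariski dense in the threefold $X$.
\end{example}

\section{Notation and terminology}

We refer to \cite{Dem} for general definitions. Manifolds are connected. The
Zariski closure of a subset is the smallest closed analytic set containing it.
We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

Let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed. A function
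$u$ is \emph{$\theta$-psh} if it is locally the sum of a plurisubharmonic
function and a smooth function, $u\not\equiv-\infty$, and
$\theta+dd^cu\geq0$. The Lelong number $\nu(u,x)$ is the largest $c\geq0$ such
that $u\leq c\log|z|^2+O(1)$ in coordinates centred at $x$.

\begin{remark}\label{remcompact}
Let $K$ be a compact subset of a manifold $U$, and let $C>0$. The set of
$\theta$-psh functions $u\leq0$ on $U$ with $\sup_Ku\geq-C$ is compact in
$L^1_{\rm loc}(U)$. So the positive currents $\theta+dd^cu$ have locally
uniformly bounded mass, and the Lelong numbers of these functions at a given
point are bounded. In particular, on a compact manifold the Lelong numbers of
all $\theta$-psh functions at a given point are bounded.
\end{remark}

\begin{definition}\label{defconcave}
A complex manifold $V$ is pseudoconcave if it contains a non-empty connected
open set $U\Subset V$ with the following property: for every $p\in\partial U$
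there is a holomorphic map $\sigma$ from the closed unit disc
$\overline\Delta$ to a coordinate chart of $V$ such that $\sigma(0)=p$ and
$\sigma(\partial\Delta)\subset U$.
\end{definition}

This is Andreotti's condition, formulated with discs. It holds if $V$ is
compact, or if $U$ has a smooth boundary whose Levi form has a negative
eigenvalue at every point.

\begin{definition}
Let $\sJ$ be a non-zero coherent ideal sheaf and $k$ a positive integer. A
function $\varphi$ has singularities of type $\sJ^{1/k}$ if locally
$$
\varphi=\frac1k\log\sum_j|f_j|^2+O(1),
$$
where the $f_j$ are finitely many generators of $\sJ$.
\end{definition}

We denote by $\sI(\varphi)$ the ideal of holomorphic germs $f$ such that
$|f|^2e^{-\varphi}$ is locally integrable. We will use the following two
theorems on a compact Hermitian manifold $(X,\omega)$ of dimension $n$.

\begin{theorem}\cite{TW10}\label{thmTW}
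For every smooth positive volume form $\mu$ on $X$ there exist a constant
$c>0$ and a smooth function $\varphi$ such that $\omega+dd^c\varphi>0$ and
$(\omega+dd^c\varphi)^n=c\mu$.
\end{theorem}

\begin{theorem}\cite[Prop.~3.7 and its proof]{Dem92}\label{thmDem}
Let $\varphi$ be an $\omega$-psh function on $X$. For every sufficiently large
integer $k$ there is a $2\omega$-psh function $\varphi_k$ with singularities
of type $\sI(k\varphi)^{1/k}$.
\end{theorem}

\section{Weighted poles}

Given positive real numbers $a_1,\ldots,a_n$, we consider on $\C^n$ the
function
$$
G(z):=\max_i\ a_i\log|z_i|^2.
$$
The next statement is Demailly's concentration of mass \cite{Dem93}; see
\cite{TW12} for its use on Hermitian manifolds. We give the proof because we
need the bound to be the same for all weights.

\begin{proposition}\label{proppole}
Let $(X,\omega)$ be a compact Hermitian manifold, and let $z_1,\ldots,z_n$ be
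coordinates centred at $p\in X$. If $a_1\cdots a_n<v_-(\omega)$, there is an
$\omega$-psh function $\varphi$ on $X$ such that $\varphi\leq G+O(1)$ near
$p$.
\end{proposition}

\begin{proof}
{\em Step 1. Smoothing the pole.}
Let $\widetilde{\max}$ be the regularised maximum of \cite[I.5.18]{Dem}, with
all parameters equal to $1$. It is smooth, convex and non-decreasing, and it
lies between $\max$ and $\max+1$. It commutes with adding the same constant to
all the variables. A variable can be omitted if it is smaller than another one
by at least $2$. For $t>0$ the function
$$
G_t(z):=\widetilde{\max}\big(a_1\log|z_1|^2,\ldots,a_n\log|z_n|^2,-t\big)
$$
is therefore smooth and plurisubharmonic on $\C^n$.

On $\{G>-t+2\}$ the last variable can be omitted, so there $G_t$ is harmonic
along the curves
$\zeta\mapsto(e^{\zeta/a_1}z_1,\ldots,e^{\zeta/a_n}z_n)$. Thus $(dd^cG_t)^n$
is supported in $\{G\leq-t+2\}$.

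As a convex function of the variables $s_i=\log|z_i|^2$, the function $G_t$
differs from $\max(a_1s_1,\ldots,a_ns_n,0)$ by a bounded function. So the
closure of the image of its gradient is the simplex with vertices
$0,a_1e_1,\ldots,a_ne_n$. The Monge--Amp\`ere mass is $n!$ times the volume of
this image, hence
$$
\int_{\C^n}(dd^cG_t)^n=a_1\cdots a_n.
$$

{\em Step 2. The Monge--Amp\`ere equation.}
Fix a small coordinate ball $B$ centred at $p$. For large $t$ the form
$(dd^cG_t)^n$ has compact support in $B$, and we extend it by zero to $X$. Fix
a smooth positive volume form $\mu_0$ of mass $v_-(\omega)-a_1\cdots a_n$. By
Theorem \ref{thmTW} we can solve
$$
(\omega+dd^c\varphi_t)^n=c_t\big((dd^cG_t)^n+\mu_0\big),\qquad
\omega+dd^c\varphi_t>0,\qquad\sup_X\varphi_t=0.
$$
Integrating over $X$ gives $v_-(\omega)\leq c_t\,v_-(\omega)$, so $c_t\geq1$.

{\em Step 3. Comparison.}
Let $\rho$ be a multiple of $|z|^2$ with $dd^c\rho\geq\omega$ on
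$\overline B$. Then $\varphi_t+\rho$ is plurisubharmonic on $B$ and
$$
\big(dd^c(\varphi_t+\rho)\big)^n\geq(\omega+dd^c\varphi_t)^n\geq(dd^cG_t)^n.
$$
Since $G_t\geq G$ and $G$ is bounded on $\partial B$, we have
$\varphi_t+\rho\leq G_t+C$ on $\partial B$ with $C$ independent of $t$. By the
comparison principle \cite{BT76} the same inequality holds on $B$.

By Remark \ref{remcompact}, some sequence $\varphi_{t_j}$ with $t_j\to\infty$
converges in $L^1$ to an $\omega$-psh function $\varphi$. We obtain
$\varphi+\rho\leq G+C+1$ almost everywhere on $B$. Both sides are
plurisubharmonic, so this holds everywhere on $B$.
\end{proof}

\begin{lemma}\label{lemmonomial}
Suppose that $\varphi\leq G+O(1)$ near $0\in\C^n$, and let
$f\in\sI(k\varphi)_0$. Then every monomial $z^\beta$ occurring in the Taylor
series of $f$ satisfies
$$
\sum_{i=1}^n\frac{\beta_i+1}{a_i}>k.
$$
\end{lemma}

\begin{proof}
The function $|f|^2e^{-kG}$ is integrable near $0$. The weight is invariant
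under rotation of the coordinates, so by Parseval's formula
$|z^\beta|^2e^{-kG}$ is integrable too. Its integral over the polydisc
$\{G\leq-t\}$ must tend to $0$ as $t\to\infty$. This integral is at least a
positive constant times $\exp\big(kt-t\sum_i(\beta_i+1)/a_i\big)$.
\end{proof}

\section{Restriction to the Zariski closure}

A quasi-psh function can be identically $-\infty$ on a submanifold. In that
case we restrict its leading term instead. The loss of positivity is
controlled by the generic Lelong number.

\begin{lemma}\label{lemrestriction}
Let $(X,\omega)$ be a compact Hermitian manifold, and let $M\subset X$ be a
closed submanifold. There is a constant $C$ with the following property.

Let $\varphi$ be a $2\omega$-psh function with singularities of type
$\sJ^{1/k}$. Let $\ell$ be the largest integer such that
$\sJ\subset\sI_M^\ell$, where $\sI_M$ is the ideal of $M$. Then there is a
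$C(1+\ell/k)\,\omega|_M$-psh function $u$ on $M$ with the following local
description. In coordinates $(y,w)$ with $M=\{w=0\}$, write generators of
$\sJ$ as
$$
f_j=\sum_{|\gamma|=\ell}h_{j,\gamma}(y)\,w^\gamma+O(|w|^{\ell+1}).
$$
Then
\begin{equation}\label{eqleading}
u=\frac1k\log\sum_{j,\gamma}|h_{j,\gamma}|^2+O(1).
\end{equation}
In particular $\{u=-\infty\}$ is a proper analytic subset of $M$.
\end{lemma}

\begin{proof}
If $M=X$ we have $\ell=0$ and take $u=\varphi$. Otherwise let
$\mu\colon\hat X\to X$ be the blow-up along $M$, and set $E:=\mu^{-1}(M)$. Fix
a Hermitian metric $\hat\omega$ on $\hat X$ and a smooth metric on $\sO(E)$,
and let $s$ be the canonical section. On $\hat X\setminus E$ the function
$$
\Phi:=\varphi\circ\mu-\frac\ell k\log|s|^2
$$
satisfies $dd^c\Phi\geq-C_1(1+\ell/k)\hat\omega$, where $C_1$ depends only on
these choices. The $f_j\circ\mu$ are divisible by $s^\ell$, so $\Phi$ is
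bounded above. Hence it extends across $E$, with the same lower bound for
$dd^c\Phi$. The extension has singularities of type
$(\sJ\cdot\sO_{\hat X}(\ell E))^{1/k}$. At a point $(y,[\xi])\in E$ with
$|\xi|=1$ this means that
$$
\Phi(y,[\xi])=\frac1k\log\sum_j\Big|\sum_{|\gamma|=\ell}
h_{j,\gamma}(y)\,\xi^\gamma\Big|^2+O(1).
$$

Let $u(y)$ be the maximum of $\Phi$ on the fibre of $E\to M$ over $y$. The
function $u$ is upper semicontinuous because $E\to M$ is proper. It satisfies
\eqref{eqleading} because all norms on the space of homogeneous polynomials of
degree $\ell$ are equivalent. By the choice of $\ell$, the $h_{j,\gamma}$ are
not all zero.

Cover $M$ by finitely many balls such that $E\to M$ is trivial near their
closures. The constant sections $\sigma_\xi\colon y\mapsto(y,[\xi])$ satisfy
$\sigma_\xi^*\hat\omega\leq C_2\,\omega|_M$, with $C_2$ independent of $\xi$.
So each $\Phi\circ\sigma_\xi$ is $C_1C_2(1+\ell/k)\,\omega|_M$-psh or
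identically $-\infty$. Their supremum $u$ is upper semicontinuous, hence it is
$C_1C_2(1+\ell/k)\,\omega|_M$-psh.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLelong}]
Set $n:=\dim X$, $m:=\dim M$ and $p:=g(x)$. The variety $M$ is irreducible
since $V$ is connected. Note that $m>d$ forces $d\geq1$.

{\em Step 1. Choices that do not depend on $\lambda$.}
Near $x$ the map $g$ is a submersion onto a $d$-dimensional submanifold
$S\subset M$. Choose coordinates
$$
z=(z',z'',z''')\in\C^d\times\C^{m-d}\times\C^{n-m}
$$
centred at $p$ such that $M=\{z'''=0\}$ and $S=\{z''=z'''=0\}$. By Remark
\ref{remcompact} there is a $\tau>0$ such that every $2\omega$-psh function on
$X$ has Lelong number at most $\tau$ at $p$.

Let $\pi\colon X_1\to X$ be an embedded resolution of $M$, obtained by blowing
up smooth centres lying over $M_{\rm sing}$. Let $M_1\subset X_1$ be the
strict transform, and fix a Hermitian metric $\omega_1\geq\pi^*\omega$ on
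$X_1$. There is an effective exceptional divisor $F$ such that $-F$ is
$\pi$-ample. Let $\psi$ be a small positive multiple of $\log|s_F|^2$, where
$s_F$ is the canonical section and $\sO(F)$ carries a suitable metric. Then
$\psi$ is bounded above and smooth outside $\pi^{-1}(M_{\rm sing})$, and
\begin{equation}\label{eqpsi}
\pi^*\omega+dd^c\psi\geq\delta\,\omega_1
\end{equation}
for some $\delta>0$. Let $C$ be the constant of Lemma \ref{lemrestriction} for
$M_1\subset(X_1,\omega_1)$, and set
$$
A:=C(1+\tau)/\delta.
$$

{\em Step 2. A function on $X$.}
Let $\lambda>0$. We give the weight $2\lambda$ to the coordinates $z'$, the
weight $4\tau$ to the coordinates $z'''$, and a weight $b>0$ to the
coordinates $z''$. Since $m>d$ we can choose $b$ so small that
$$
(2\lambda)^d\,b^{m-d}\,(4\tau)^{n-m}<v_-(\omega).
$$
Denote these weights by $a_1,\ldots,a_n$, and let $\varphi$ be given by
Proposition \ref{proppole}. Choose an integer $k\geq4\sum_i1/a_i$ for which
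Theorem \ref{thmDem} provides a function $\varphi_k$.

{\em Step 3. Restriction to $M_1$.}
The function $\varphi_k\circ\pi$ is $2\omega_1$-psh and has singularities of
type $\sJ^{1/k}$, where $\sJ:=\sI(k\varphi)\cdot\sO_{X_1}$. Let $\ell$ be the
order of $\sJ$ along $M_1$. We identify $X_1$ with $X$ near $p$. All germs in
$\sJ_p$ vanish to order at least $\ell$ at $p$, so
$$
\ell/k\leq\nu(\varphi_k,p)\leq\tau.
$$
Lemma \ref{lemrestriction} thus gives a $C(1+\tau)\omega_1$-psh function $u_1$
on $M_1$.

Consider one of the coefficients $h_{j,\gamma}(z',z'')$ in \eqref{eqleading},
and a monomial $(z')^\beta$ occurring in $h_{j,\gamma}(z',0)$. Then
$(z')^\beta(z''')^\gamma$ occurs in $f_j\in\sI(k\varphi)_p$. By Lemma
\ref{lemmonomial},
$$
\frac{|\beta|}{2\lambda}>k-\frac{\ell}{4\tau}-\sum_i\frac1{a_i}\geq\frac k2.
$$
So $|\beta|>k\lambda$, and \eqref{eqleading} yields
\begin{equation}\label{eqorder}
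u_1|_S\leq\lambda\log|z'|^2+O(1).
\end{equation}

{\em Step 4. Pull-back to $V$.}
By \eqref{eqpsi} and the choice of $A$, the function $u_1+A\psi|_{M_1}$ is
$A\pi^*\omega$-psh on $M_1$. The set
$$
Z:=M_{\rm sing}\cup\pi(\{u_1=-\infty\})
$$
is a proper analytic subset of $M$. Since $g(V)$ is Zariski dense in $M$, the
set $g^{-1}(Z)$ is a proper analytic subset of $V$.

On $V\setminus g^{-1}(M_{\rm sing})$ we define
$$
u:=(u_1+A\psi)\circ\pi^{-1}\circ g.
$$
This function is finite outside $g^{-1}(Z)$, so it is $Ag^*\omega$-psh. It is
bounded above, so it extends to an $Ag^*\omega$-psh function on $V$. Finally
$\psi$ is smooth near $p$, so \eqref{eqorder} gives $\nu(u,x)\geq\lambda$.
\end{proof}

\section{Pseudoconcave manifolds}

We start with the analogue, for quasi-psh functions, of the vanishing order
estimate in \cite{And63}.

\begin{lemma}\label{lemSiegel}
Let $V$ be a pseudoconcave manifold. There is a non-empty open set
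$U'\subset V$ such that, for every smooth real $(1,1)$-form $\theta$ on $V$
and every $x\in U'$, the Lelong numbers at $x$ of the $\theta$-psh functions
on $V$ are bounded.
\end{lemma}

\begin{proof}
Let $U$ be as in Definition \ref{defconcave}, and let $p\in\partial U$.
Translate the disc centred at $p$ in its coordinate chart. We obtain a small
ball $B_p$ around $p$ all of whose points are centres of discs with boundary
in $U$, and these discs stay in a compact subset of the chart. Cover
$\partial U$ by finitely many balls $B_p$, and let $U'$ be their union with
$U$. This is a connected neighbourhood of $\overline U$.

Let $u$ be $\theta$-psh. Near each of the compact sets above, $u+C|z|^2$ is
plurisubharmonic for a constant $C$ independent of $u$. The maximum principle
on the discs gives
$$
\sup_{U'}u\leq\sup_{\overline U}u+C',
$$
with $C'$ independent of $u$. We conclude by applying Remark \ref{remcompact}
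on $U'$ to the functions $u-\sup_{U'}u$.
\end{proof}

The next lemma is classical, cf.\ \cite{Gri66}. We check it for the definition
used here.

\begin{lemma}\label{lemample}
Let $V$ be a complex manifold containing a compact submanifold $C$ of positive
dimension with ample normal bundle. Then $V$ is pseudoconcave.
\end{lemma}

\begin{proof}
We can suppose that $C\neq V$. Then $\det N_{C/V}$ is ample, so $C$ is
projective. The normal bundle in $V$ of a curve section of $C$ is an extension
of ample bundles, hence ample. Thus we can suppose that $C$ is a curve. By
\cite{Ume73,CF90} an ample bundle on a curve carries a Hermitian metric of
positive curvature. Let $h$ be such a metric on $N_{C/V}$.

Cover $C$ by finitely many charts $(z,v)$ with $C=\{v=0\}$. The local
functions $|v|^2_{h(z)}$ agree up to $O(|v|^3)$. A partition of unity
therefore gives a smooth function $\rho$ on a tubular neighbourhood of $C$
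such that $\rho=|v|^2_{h(z)}+O(|v|^3)$ in each chart. For small
$\varepsilon>0$ the set $U:=\{\rho<\varepsilon\}$ is a connected, relatively
compact neighbourhood of $C$.

Let $(z_0,v_0)\in\partial U$. Take a holomorphic frame of $N_{C/V}$ that is
normal at $z_0$ \cite[V.12.10]{Dem}. Let $s$ be the section that has constant
coefficients in this frame and satisfies $s(z_0)=v_0$. The curvature is
positive and $C$ is compact, so there are $c,r>0$, independent of
$\varepsilon$ and of the point, such that
$$
|s(z)|_h^2\leq|v_0|_h^2\,(1-c|z-z_0|^2)\qquad\text{for }|z-z_0|\leq r.
$$
On the boundary of the disc $z\mapsto(z,s(z))$ we thus have
$\rho\leq\varepsilon(1-cr^2)+O(\varepsilon^{3/2})$. This is less than
$\varepsilon$ when $\varepsilon$ is small.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $M$ be the Zariski closure of $g(V)$ and $d$ the generic rank of $g$.
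Clearly $\dim M\geq d$. Suppose that $\dim M>d$. The locus where $g$ has rank
less than $d$ and the set $g^{-1}(M_{\rm sing})$ are proper analytic subsets
of $V$. So the open set $U'$ of Lemma \ref{lemSiegel} contains a point $x$
outside both of them. At this point Theorem \ref{thmLelong} contradicts Lemma
\ref{lemSiegel} applied to $\theta=Ag^*\omega$. The example given in the
statement is covered by Lemma \ref{lemample}.
\end{proof}

Recall that a prime divisor is \emph{polar} if it is a component of the
divisor of poles of a meromorphic function.

\begin{theorem}\cite{FF79,Cam82}\label{thmpolar}
A compact complex manifold has only finitely many prime divisors that are not
polar.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmMoishezon}]
Theorem \ref{thmmain} shows that (a) implies (b). The positive volume property
holds for projective manifolds and is a bimeromorphic invariant \cite{GL22},
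so (c) implies (a). It remains to show that (b) implies (c).

{\em Step 1. Choice of a point.}
Write the curve section as
$$
C=Y\cap H_1\cap\ldots\cap H_{n-1}\subset V\subset Y\subset\PP^N.
$$
Let $r\colon X\dashrightarrow B$ be the algebraic reduction, with $B$ a
projective manifold, possibly a point. Every meromorphic function on $X$ is
the pull-back of a meromorphic function on $B$.

By Theorem \ref{thmpolar} there are points $y\in V$ arbitrarily close to $C$
such that $g(y)$ lies on no non-polar divisor and $r$ is a holomorphic
submersion near $g(y)$. After a small perturbation of the hyperplanes $H_i$ we
can suppose that $C$ passes through such a point $y$. We use $g$ to identify
$Y$ with $X$ near $y$.

{\em Step 2. Compactification of the hyperplane sections.}
Let $H$ be a hyperplane through $y$ that is close to $H_1$. The curve
$$
C_H:=Y\cap H\cap H_2\cap\ldots\cap H_{n-1}
$$
is a curve section contained in $V$. In particular it is connected, and
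$Y\cap H$ is smooth along it. Let $V_H\subset V$ be a small connected
neighbourhood of $C_H$ in $Y\cap H$. The normal bundle of $C_H$ in $V_H$ is
$\sO(1)^{\oplus(n-2)}$, so $V_H$ is pseudoconcave by Lemma \ref{lemample}.

By (b), the Zariski closure $D_H$ of $g(V_H)$ is a prime divisor. It passes
through $g(y)$, so it is polar.

{\em Step 3. Conclusion.}
Since $D_H$ is polar, near $y$ the hypersurface $V_H$ is contained in the
preimage under $r$ of a hypersurface of $B$. The map $r$ is a submersion near
$y$, so $V_H$ is locally a union of fibres of $r$. Hence
$$
\ker d_yr\subset T_y(Y\cap H)
$$
for all $H$ in a non-empty open set of hyperplanes through $y$. These tangent
spaces have zero intersection, so $\ker d_yr=0$. Thus $\dim B=n$ and $X$ is
Moishezon.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
Let $X$ be the manifold $\Omega/\Gamma$ or the twistor space. If $\Gamma$ is
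trivial, or if the four-manifold is the round sphere, then $X$ is a projective
space and has the positive volume property.

Conversely, suppose that $X$ has the positive volume property. In both cases
there is a local biholomorphism from a neighbourhood of a line in a projective
space to $X$. This is clear in case (a). In case (b) it holds because the
twistor construction is local and conformally invariant, and the twistor space
of $S^4$ is $\PP^3$ \cite{AHS78}. By Theorem \ref{thmMoishezon} the manifold
$X$ is Moishezon.

Let $X'\to X$ be a modification with $X'$ a projective manifold. It is an
isomorphism over the complement of an analytic set of codimension at least
two, and the image of a general line close to the given one avoids this set.
So there is a map $f\colon\PP^1\to X'$ such that $f^*T_{X'}$ is ample. Hence
$X'$ is rationally connected, and therefore simply connected
\cite{Cam91,KMM92}. Thus $X$ is simply connected too.

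In case (a) this shows that $\Gamma$ is trivial. In case (b) the manifold $X$
is an $S^2$-bundle over the four-manifold, which is therefore simply
connected. By Kuiper's theorem \cite{Kui49} it is conformal to the round
sphere.
\end{proof}

\end{document}
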